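\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cB{\mathcal B}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\inte{\operatorname{int}}
\def\id{\operatorname{id}}
\title{Rotation domains in quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a transcendental quasimeromorphic map of $\R^3$ which has a rotation
domain and whose iterates have uniformly bounded dilatation. The domain is a solid
torus with real-analytic boundary. The two rotation numbers can be prescribed,
subject only to rational independence.
\end{abstract}
\maketitle

\section{Introduction}
A quasiregular map is called \emph{uniformly quasiregular} if one bound for the
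dilatation serves for all its iterates; see \S~\ref{qr} for the terminology.
Uniformly quasiregular self-maps of $S^d=\R^d\cup\{\infty\}$ play the role of
rational functions in higher dimensions. The role of meromorphic functions is
played by quasiregular maps $f\colon\R^d\to S^d$, which are called
\emph{quasimeromorphic}. Such a map is of \emph{transcendental type} if it has no
limit at $\infty$. It is \emph{uniformly quasimeromorphic} if there is $K$ such
that each iterate $f^n$ is $K$-quasiregular on the open set where it is defined.

In both settings the \emph{Fatou set} consists of the points near which all
iterates are defined and form a normal family. A component $U$ of the Fatou set
with $f(U)\subset U$ is a \emph{rotation domain} if a subsequence of $(f^n)$
converges to the identity in $U$. In the plane these are the Siegel disks and
Herman rings.

Hinkkanen, Martin and Mayer~\cite[Proposition~4.9]{HMM} proved that an invariant
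Fatou component of a uniformly quasiregular self-map of $S^d$ is an attracting or
superattracting basin, a parabolic basin, or a rotation domain.
Fletcher~\cite{F} has recently sharpened this for uniform domains. For $d\geq3$,
non-injective maps with attracting, superattracting and parabolic basins were
constructed in~\cite{IM}, \cite{May} and~\cite{HMM}, respectively. It has remained
open whether a non-injective map can have a rotation domain. To the best of our
knowledge no example has been given, either of finite degree or of transcendental
type. Even examples with infinitely many Fatou components have appeared only
recently~\cite{FM,MP}.

We show that rotation domains do occur for uniformly quasimeromorphic maps of
$\R^3$. It is convenient to regard $S^3$ as the unit sphere in $\C^2$ and to put
\[
\Delta=\{(z,w)\in S^3\colon |z|<|w|\}
\quad\text{and}\quad c=\tfrac1{\sqrt2}(1,1)\in\partial\Delta .
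\]

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let
$1,\alpha,\beta\in\R$ be linearly independent over $\mathbb Q$ and let
$\rho(z,w)=(e^{2\pi i\alpha}z,e^{2\pi i\beta}w)$. Then there exists a quasiregular
map $f\colon S^3\setminus\{c\}\to S^3$ such that
\begin{itemize}
\item[$(a)$] $f$ has no limit at $c$;
\item[$(b)$] every iterate of $f$ is $K$-quasiregular where it is defined;
\item[$(c)$] $f=\rho$ in $\Delta$, and $\Delta$ is a component of the Fatou set.
\end{itemize}
\end{theorem}

Stereographic projection from $c$ turns $f$ into a uniformly quasimeromorphic map
of $\R^3$ of transcendental type with a rotation domain. We stress that the
essential singularity is used in the proof. The question for maps of finite degree,
which is the setting of~\cite{HMM}, is not answered here; see Remark~\ref{open}.

Our starting point is a device of Bergweiler and Tsantaris~\cite[\S~3.1]{BT}, who
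build on work of Nicks and Sixsmith~\cite{NS}. They tile space by beams and, in
selected beams only, compose a given map with a second map which fixes the image of
the boundary of the beam. We do this with tiny simplices in place of beams. The
result is a map of bounded dilatation which equals $\rho$ on one side of a wall
and, on the other side, sends everything into $\Delta$ except a solid torus, some
tiny balls and a layer as thin as we please. Mapping simplices onto the complements
of simplices goes back to Alexander~\cite{A}, and in the quasiregular setting to
Martio and Srebro~\cite{MS}.

The difficulty is that an orbit can visit the layer any number of times. We
therefore order the parts of the layer by a Lyapunov function. Using the
corrugations of Nash~\cite{N} and Kuiper~\cite{K}, we make the map almost conformal
at those points of each part which go on to later, much thinner parts. The tiny
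balls let an orbit start afresh, so we make the map exactly conformal on the way to
them. This last step is related to the conformal traps of~\cite{IM,Mar}.

Section~\ref{basic} contains two lemmas on local modifications.
Section~\ref{prelim} sets up the construction, which is carried out in
Section~\ref{proof}.

\section{Basic results about quasiregular maps and their modification}\label{basic}
\subsection{Quasiregular maps}\label{qr}
Our reference is~\cite{R}. For an invertible $3\times3$ matrix $A$ put
$\ell(A)=\min_{|x|=1}|Ax|$ and $H(A)=|A|/\ell(A)$. Then $H(AB)\leq H(A)H(B)$ and
\begin{equation}\label{HK}
H(A)\leq |A|^3/|\det A|\leq H(A)^2,\qquad |\det A|/\ell(A)^3\leq H(A)^2 .
\end{equation}
A continuous map $F\in W^{1,3}_{\rm loc}$ is \emph{$K$-quasiregular} if
$|DF|^3/K\leq\det DF\leq K\ell(DF)^3$ almost everywhere. On $S^3$ this is understood
in stereographic charts. Non-constant quasiregular maps are discrete, and the chain
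rule holds almost everywhere for their compositions. A locally uniform limit of
$K$-quasiregular maps is $K$-quasiregular~\cite[Theorem~VI.8.6]{R}.

Smooth means $C^\infty$. We call a continuous map $F$ \emph{piecewise smooth} if
its domain has a locally finite decomposition into cells, diffeomorphic to a
polyhedral one, such that the restriction of $F$ to each closed cell extends to an
orientation-preserving local diffeomorphism. Let $H(F,x)$ be the maximum of
$H(DF(x))$ over the cells containing $x$. This is an upper semicontinuous function
of $x$. A point is \emph{singular} if $F$ is not smooth in any neighborhood of it.
A singular point on an edge of the decomposition is a \emph{corner}.

\subsection{Conformality near a point}
\begin{lemma}\label{point}
For $K\geq1$ and $\eps>0$ there exist $\delta,\lambda,C>0$ with the following
property. Let $F$ be smooth in $B=B(x,r)$, let $A=DF(x)$, and suppose that
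$H(A)\leq K$ and $|DF-A|\leq\delta|A|$ in $B$. Then there is a diffeomorphism
$\tilde F\colon B\to F(B)$ which agrees with $F$ at $x$ and outside $B(x,r/2)$, is
a similarity in $B(x,\lambda r)$, and satisfies
\begin{gather*}
H(\tilde F,y)\leq(1+\eps)H(F,y)\quad\text{for all } y\in B,\\
\frac{|A|}{2K}\leq\ell(D\tilde F)\leq|D\tilde F|\leq2|A|,\qquad
|D^2\tilde F|\leq C\Bigl(\sup_B|D^2F|+\frac{|A|}r\Bigr).
\end{gather*}
\end{lemma}
\begin{proof}
We may assume that $x=F(x)=0$ and $r=|A|=1$. Using a cut-off function supported in
$B(0,1/2)$, replace $F$ by $A$ in $B(0,1/4)$. The derivative stays within
$O(\delta)$ of $A$. Write $A=QS$ with $Q$ orthogonal and $S$ positive definite. In
$B(0,1/4)$ put $\tilde F(y)=QS^{s(|y|)}y$, where $s$ is smooth with values in
$[0,1]$, equals $1$ near $1/4$, vanishes on $[0,\lambda]$, and satisfies
$|us'(u)|\leq\delta$. Such $s$ exists if $\lambda$ is small. Then
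$D\tilde F=QS^s(I+O(\delta\log K))$ and $H(S^s)\leq H(A)$. This gives the estimates
for small $\delta$. Finally, $\tilde F$ is a local diffeomorphism which agrees with
the injective map $F$ near $\partial B$. By degree theory it maps $B$ bijectively
onto $F(B)$.
\end{proof}

\subsection{Almost conformality along a surface}
The next lemma is one stage of the Nash--Kuiper construction. We give the proof
since we need to control the dilatation also off the surface.

\begin{lemma}\label{surface}
There is a continuous increasing function $\Theta\colon[1,\infty)\to[1,\infty)$
with $\Theta(1)=1$ such that the following holds. Let $U\subset\R^3$ be open and
$F\colon U\to\R^3$ piecewise smooth. Let $M\subset\R^3$ be a smooth closed surface,
and let $X\subset U$ be compact. Suppose that $X_0=X\cap F^{-1}(M)$ contains no
corner. Then for all small $\eps>0$ there is a piecewise smooth map $\tilde F$,
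with the same corners as $F$, such that
\begin{itemize}
\item[$(a)$] $|\tilde F-F|<\eps$, and $\tilde F=F$ outside the $\eps$-neighborhood
of $X_0$;
\item[$(b)$] $H(\tilde F,x)\leq(1+\eps)\,\Theta\bigl(\sup_{|y-x|\leq\eps}H(F,y)\bigr)$
for $x$ in this neighborhood;
\item[$(c)$] $H(\tilde F,x)<1+\eps$ for $x\in X\cap\tilde F^{-1}(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Smoothing.} Let $\chi$ be a cut-off function equal to $1$ on an open set
$N\supset X_0$, with support close to $X_0$ and free of corners. Put
$F_1=F+\chi\cdot(F_r-F)$, where $F_r$ is a mollification at scale $r$. As $r\to0$,
each value of $DF_1$ is within $o(1)$ of a segment $[A,A']$, where $A$ and $A'$
are the one-sided derivatives of $F$ at a nearby point. Since $A-A'$ has rank at
most one, the determinant is affine on this segment, while $|\cdot|^3$ is convex.
By~\eqref{HK} we have $H\leq\max\{H(A),H(A')\}^2$ on the segment.

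Fix a small $r$. Then $S=N\cap F_1^{-1}(M)$ is a smooth oriented surface, and $X$
has a compact neighborhood $X'$ with $S_0:=X'\cap F_1^{-1}(M)\subset S$. Let $e$
be the Euclidean metric and let $\eps'>0$ be small. Choose a smooth metric
$\gamma$ on $N$, conformal to $F_1^*e$, with
\[
e<\gamma\leq H_1^2e,\quad\text{where } H_1=(1+\eps')H(F_1,\cdot).
\]
We shall put $\tilde F=F_1\circ u^{-1}$, where $u$ is a diffeomorphism with compact
support in $N$, uniformly close to the identity, such that $u^*e$ is close to
$\gamma$ at the points of $S_0$. This will give $(a)$ and $(c)$.

\emph{Tangential directions.} A positive definite form on $\R^2$ is a positive
combination of three squares of linear forms which constitute a basis of the
quadratic forms. The same squares then serve for all nearby forms. Using a cover
of multiplicity at most $3$ and a partition of unity by squares, we can thus write
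\[
\chi_1^2(\gamma-e)|_{TS}=\sum_i a_i^2\,ds_i^2 .
\]
Here $\chi_1$ is a cut-off function equal to $1$ on $S_0$, the sum is finite, $a_i$
is smooth with compact support in a patch where $ds_i\neq0$, and at most nine of
these supports have a point in common.

There is a smooth family $\Gamma_b$, $b\in\R$, of diffeomorphisms of $\R^2$ with
the following properties: $\Gamma_0=\id$; the map $\Xi_b=\Gamma_b-\id$ has period
$1$ in $x$ and vanishes for large $|y|$, locally uniformly in $b$; and
$|\partial_x\Gamma_b(x,0)|^2=1+b^2$. Indeed, there is a smooth odd function
$a=a(b)$ such that one period of the graph of $a\sin2\pi x$ has length
$\sqrt{1+b^2}$. Let $\sigma_b(x)$ be the abscissa in its parametrization with speed
$\sqrt{1+b^2}$, with $\sigma_b(0)=0$. Let $\zeta$ be a cut-off function with
$\zeta(0)=1$ and $|\zeta'|\leq1$. For $\Gamma_b$ take the first of the maps
\[
(x,y)\mapsto\bigl(x+\zeta(y)(\sigma_b(x)-x),y\bigr),\quad
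(x,y)\mapsto\Bigl(x,y+\zeta\Bigl(\frac y{1+a^2}\Bigr)a\sin2\pi x\Bigr)
\]
followed by the second.

We treat the terms $a_i^2ds_i^2$ one after another. Let $S'$ be the image of $S$
under the diffeomorphisms already constructed, and transfer $a_i$ and $s_i$ to
$S'$. Let $\nu$ be the unit normal of $S'$, let $y$ be the signed distance from
$S'$, and put $m=|\nabla s_i|$, $e_1=\nabla s_i/m$ and $b=a_im$. Extend the data on
$S'$ constantly along the normals, and define
\[
v=\id+\frac\eta m\Bigl(\Xi_b^1\Bigl(\frac{s_i}\eta,\frac{my}\eta\Bigr)e_1
+\Xi_b^2\Bigl(\frac{s_i}\eta,\frac{my}\eta\Bigr)\nu\Bigr).
\]
On the support of $v$ we have $y=O(\eta)$. Hence $Dv=(D\Gamma_b\oplus1)+O(\eta)$ in
an orthonormal frame beginning with $e_1,\nu$. For small $\eta$ the map $v$ is
therefore a compactly supported local diffeomorphism of $\R^3$, and so a
diffeomorphism. It adds $a_i^2ds_i^2+O(\eta)$ to the induced metric of the surface.
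Note that $b^2\leq H_1^2-1+o(1)$. Choosing the numbers $\eta$ successively small,
we obtain a diffeomorphism $u_1$ such that $u_1^*e$ is as close to $\gamma$ as we
wish on the tangent planes at points of $S_0$.

\emph{The normal direction.} Let $\nu$ and $y$ now refer to $u_1(S)$, and let $n$
be the unit normal of $S$ with respect to $\gamma$, on the corresponding side. Put
\[
V=\chi_1\,\frac{\nu-Du_1n}{\langle\nu,Du_1n\rangle}
\quad\text{and}\quad v=\id+\eta\,\xi(y/\eta)V .
\]
Here $\xi$ has compact support, $\xi(0)=0$, $\xi'(0)=1$ and $-\eps'\leq\xi'\leq1$.
Then $Dv=I+\xi'V\otimes\nu+O(\eta)$. Along $u_1(S_0)$ this map fixes the tangent
vectors and sends $Du_1n$ to $\nu$.

The matrices $D\Gamma_b$ occurring near a point range over a compact set of
invertible matrices which depends only on the local size of $H_1$, and which
shrinks to $\{I\}$ as $H_1\to1$. At most nine of them contribute to $Du_1$. So the
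same statement holds for $Du_1$ and then, for small $\eps'$, for
$I+\xi'V\otimes\nu$. Hence $u=v\circ u_1$ is a diffeomorphism with the desired
properties, and $(b)$ holds with a suitable function $\Theta$.
\end{proof}

We shall use the following consequence of $(a)$, $(b)$ and compactness.

\begin{remark}\label{robust}
Suppose that $H(F,\cdot)<1+\delta$ on $X'\cap F^{-1}(Y)$, where $X'$ is any compact
set and $Y$ any closed set. If $\eps$ is small enough, then
$H(\tilde F,\cdot)\leq(1+\eps)\Theta(1+\delta)$ on $X'\cap\tilde F^{-1}(Y)$.
\end{remark}

\section{Preliminaries for the proof of Theorem~\ref{main}}\label{prelim}
\subsection{The wall and a Lyapunov function}
We call $h=|z|^2-\frac12$ the \emph{height} of $(z,w)\in S^3$, and
$\theta_1=\arg z$, $\theta_2=\arg w$ its \emph{angles}. Thus $\Delta=\{h<0\}$. Put
$\Omega=\{h>0\}$. Every orbit of $\rho$ is dense in its level set of $h$. Let
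\[
q=h-\tfrac1{16}(2-\cos\theta_1-\cos\theta_2),\quad
\Sigma=\{q=0\},\quad D=\{q>0\}\cup\{w=0\}.
\]
The \emph{wall} $\Sigma=\partial D$ is a real-analytic torus in
$\{0\leq h\leq\frac14\}$ which meets $\partial\Delta$ only in $c$. The open set
$D\subset\Omega$ meets every level set of $h$ in $\Omega$.

We also need the solid tori
\[
T=\{|w|\leq\sqrt3/2\}=\{h\geq-\tfrac14\}
\quad\text{and}\quad
O=\{|w|\leq\sqrt3/8\}\subset\{h>\tfrac13\}.
\]
In the coordinates $(w,\theta_1)$ we give $T$ the \emph{flat metric}
$|dw|^2+d\theta_1^2$ and put $E(w,\theta_1)=(4w,4\theta_1)$. Then $E\colon O\to T$
is a covering which is locally a similarity for the flat metric.

From now on we identify $S^3$ with $\R^3\cup\{\infty\}$ by stereographic projection
from $(1,0)\in O$. The complement of $O$ is then bounded. Distances are Euclidean
unless they are called flat or spherical.

\begin{lemma}\label{lyap}
There is a continuous function $L\colon S^3\to[5,\infty]$, finite precisely in
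$\Omega$, such that $L(\rho(y))=L(y)+10$ for $y\in\Omega\setminus D$, and such that
for fixed angles $L$ is a non-increasing function of $h\leq\frac13$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the spherical distance from $S^3\setminus D$ and put
\[
Q(y)=\sum_{n=0}^\infty\exp\Bigl(-\sum_{i=0}^{n-1}\varphi(\rho^i(y))\Bigr).
\]
For $\eta>0$, every orbit in the compact invariant set $\{h\geq\eta\}$ meets $D$.
So the terms decay geometrically, uniformly on this set. The $n$-th exponent is
$n$-Lipschitz, and thus $Q$ is locally Lipschitz in $\Omega$. For $y\notin D$ we
have $Q(y)=1+Q(\rho(y))$. Take $L=\Phi(h)-10Q$ in $\Omega$, where $\Phi$ is so
large and decreases so fast that $L\geq5+1/h$ and $L$ is monotone as required.
\end{proof}

Let $W$ consist of $\Delta$ and all $y\in\Omega$ for which the first of the points
$\rho(y),\rho^2(y),\dots$ that lies in $\overline D$ lies in $D$. This set is open.
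By compactness, for each $\eta>0$ there is $N$ such that
\begin{equation}\label{foam}
S^3\setminus W\subset\{|h|\leq\eta\}\cup\bigcup_{n=1}^N\rho^{-n}(\Sigma).
\end{equation}

\subsection{Definition of the model maps}\label{model}
In this subsection all constants are absolute. Let $t$ be a positive $1$-Lipschitz
function on $\Omega\cap\R^3$ with $t\leq c_0\min\{1,\dist(\cdot,\Delta)\}$, where
$c_0$ is small. It will be the thickness of the layer.

First we define a continuous map $p$ on $S^3\setminus\{c\}$. Outside $D$ let
$p=\id$. For $y\in D$ with $h\leq\frac13$, let $p(y)$ have the same angles as $y$
and height
\[
(1-\tau)h-\tfrac14\tau,\quad\text{where }
\tau=\min\{1,\max\{0,q/t-1\}\}.
\]
On $\{h\geq\frac13\}$ we take a Lipschitz extension, independent of $t$, which
equals $\rho^{-1}\circ E$ near $O$ and maps $\{h\geq\frac13\}\setminus O$ into
$\{h\leq-\frac14\}$. It is obtained by linear interpolation in the coordinates
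$(z,\theta_2)$ of $\{h\leq-\frac14\}$, since both prescribed maps preserve
$\theta_2$ up to an additive constant.

Put $\Lambda=(S^3\setminus D)\cup O$. In $D\setminus O$ we have $|Dp|\leq C/t$.
Where the distance from $\Lambda$ is less than $t/C$, the map $p$ is $\id$ or
$\rho^{-1}\circ E$.

Next we approximate $p$ by a piecewise affine map. Take the maximal dyadic cubes in
$\Omega\cap\R^3$ whose side is at most the minimum of $t^2$ on the cube. The sides
of adjacent cubes differ at most by a factor $2$. Coning edges, faces and cubes from
their centers gives a triangulation. Its simplices have finitely many shapes and
diameters comparable to $t^2$, and boundedly many of them meet at each vertex. For a
vertex $v$ put
\[
a(v)=t(v)^2+\min\{t(v),\dist(v,\Lambda)\}.
\]
If $v,v'$ are vertices of a simplex meeting $D\setminus O$, then $a(v')\leq Ca(v)$
and $|p(v)-p(v')|\leq Ca(v)$.

Call $v$ \emph{rigid} if $\dist(v,\Lambda)\leq10t(v)^2$, and put $A(v)=p(v)$ in this
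case. Treat the other vertices in order of increasing $L$. Choose
$A(v)\in B(p(v),a(v))$ at distance at least $a(v)/C$ from the affine hull of the
image of each face in the link of $v$ on whose vertices $A$ is already defined.
This is possible by a comparison of volumes, as in Thurston's jiggling
argument~\cite{Th}. Extend $A$ affinely to the simplices meeting $D\setminus O$.
Their images have diameter at most $Ca$ and volume at least $a^3/C$. Hence
$H(DA)\leq C$, but $A$ may reverse the orientation of a simplex. We call such a
simplex \emph{negative}.

Let $\chi$ be affine on each simplex, with $\chi=1$ at the vertices of simplices
meeting $\Lambda$ and $\chi=0$ at all other vertices. Put $g=p$ on $\Lambda$, and
$g=A+\chi\cdot(p-A)$ on the non-negative simplices meeting $D\setminus O$. If
$\chi\not\equiv0$ on a simplex, then all its vertices are rigid and $Dg=Dp+O(t^2)$
there.

In the negative simplices we compose with a map that fixes the image of the
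boundary. Let $\sigma$ be negative and put $t_\sigma=\min_\sigma t$. Choose any
point $b$ in the concentric simplex $\frac12\sigma$ and call it the \emph{center}
of $\sigma$. To simplify notation assume that $A(b)=0$. Let $\mu$ be the Minkowski
functional of $A(\sigma)$. Let $r$ and $R$ be the minimum and maximum of $|y|$ on
$\partial A(\sigma)$. Put
\[
\tilde\mu(y)=\zeta(|y|/r)\mu(y)+\bigl(1-\zeta(|y|/r)\bigr)|y|/R
\quad\text{and}\quad \iota(y)=y/\tilde\mu(y)^2,
\]
where $\zeta$ is a fixed smooth non-decreasing function with $\zeta=0$ on
$[0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$. The map $\iota$ preserves rays.
The derivative of $\log|\iota|$ with respect to $\log|y|$ lies in $[-C,-1]$, and its
angular derivatives are bounded. So $\iota$ is an orientation-reversing
homeomorphism of bounded dilatation from $A(\sigma)$ onto the closure of its
complement. It is the identity on $\partial A(\sigma)$ and an inversion near $0$.
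By Lemma~\ref{point} we can change $A$ inside $\sigma$ into a map $\tilde A$ which
is a similarity in $B(b,t_\sigma^2/C)$. We put $g=\iota\circ\tilde A$ on $\sigma$.

We call $g$ a \emph{model map}. The balls $B(b,2t_\sigma^{5/2})$ are its
\emph{islands} and the balls $B(b,t_\sigma^{5/2})$ its \emph{half-islands}. We have
$H(g,\cdot)\leq K_1$ with an absolute constant $K_1$, and:
\begin{itemize}
\item[(M1)] $g=p$ near $\Lambda\setminus\{c\}$, and $g$ is conformal near the
closure of each island.
\item[(M2)] $g$ is piecewise smooth in $\Omega\setminus O$. The corners in any
compact subset are mapped into the union of $\Delta$ and finitely many straight
lines.
\end{itemize}
Since $|g(y)-A(b)|\leq Ct_\sigma^3/|y-b|$ in a negative simplex $\sigma$, we also
have $|g-p|\leq C_1\sqrt t$ in $D\setminus O$ outside the half-islands.

\subsection{Admissible pairs}
We fix a function $t_0$ with the properties required of $t$ above, and consider only
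$t\leq t_0$. An \emph{admissible pair} $(g,\Psi)$ consists of the following. The map
$g$ satisfies (M1) and (M2), for the islands of some model map, as well as
\begin{equation}\label{close}
|g-p|<C_1\sqrt t+t_0\quad\text{in $D\setminus O$ outside the half-islands.}
\end{equation}
The map $\Psi$ is a bi-Lipschitz homeomorphism from $T$ with the flat metric to $T$
with the spherical metric, and is the identity on $\partial T\cup\partial O$. It is
smooth where $w\neq0$, and $|w|\,|D^2\Psi|$ is bounded. With the pair we associate
the continuous map
\begin{equation}\label{deff}
f=\begin{cases}\Psi\circ E\circ\Psi^{-1}&\text{in } O,\\
\rho\circ g&\text{in } S^3\setminus(O\cup\{c\}).\end{cases}
\end{equation}

We take $t_0$ so small that $L$ varies by less than $\frac1{10}$ in each ball
$B(y,10t_0(y))$, and that the following holds for all admissible pairs and all
$y\in\Omega\setminus O$ outside the half-islands:
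\begin{gather}
L(f(y))\geq L(y)+9\quad\text{and}\quad h(f(y))<\tfrac13,\label{inc}\\
f(y)\in\Delta\quad\text{if}\quad h(y)\geq\tfrac13\ \text{ or }\ q(y)\geq2t(y).
\label{deep}
\end{gather}
This is possible by~\eqref{close}. Indeed, in the situation of~\eqref{deep} we have
$h(p(y))\leq-\frac14$. For $y\notin D$ we apply Lemma~\ref{lyap}. In the remaining
case $y$ is within $Ct(y)$ of the point $y_0\in\Sigma$ with the same angles, and
$p(y)$ is within $Ct(y)$ of a point $y_1$ with these angles and $h(y_1)\leq h(y_0)$.
Now $L(\rho(y_1))\geq L(y_0)+10$, and~\eqref{inc} follows from the continuity of $L$.

\subsection{Protected balls}
An orbit $x_0,\dots,x_m$ of $f$ in $\Omega\setminus O$ is \emph{regular} if
$x_0,\dots,x_{m-1}$ lie outside the islands, and \emph{weakly regular} if they lie
outside the half-islands. Let $\cB$ be a finite family of closed balls in
$\Omega\setminus O$. Let $Z$ be the set of initial points of regular orbits ending
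in one of these balls, and define $Z^+$ likewise using only orbits with $m\geq1$.
By~\eqref{inc} and~\eqref{deep} these sets are compact. We say that $\cB$ is
\emph{protected} if
\begin{itemize}
\item[(P1)] $g$ is conformal in a neighborhood of $Z^+$;
\item[(P2)] $\Psi^{-1}(Z)$ has a neighborhood $V\subset T\setminus O$ such that
$\Psi$ is conformal on $E^{-j}(V)$ for all $j\geq0$.
\end{itemize}

\begin{lemma}\label{protect}
Let $(g,\Psi)$ be admissible, let $\cB$ be a protected family in $\{L\leq l+5\}$,
and let $\eps>0$. Then there exist $r_0,\kappa,\lambda>0$ and a compact set $P$
with the following properties.
\begin{itemize}
\item[$(a)$] Every ball of radius $s$ contains a ball of radius $\kappa s$ disjoint
from $P$.
\item[$(b)$] Let $B(b_i,r_i)$ be finitely many disjoint balls in
$\{l\leq L\leq l+5\}\setminus(O\cup P)$ with $r_i\leq r_0$. Then we can change the
pair into an admissible one for which $\cB$, together with the balls
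$\overline B(b_i,\lambda r_i)$, is protected. The map $g$ is changed only in
$\{L\leq l-4\}$. The values of $g$, $\Psi$ and $\Psi^{-1}$ move by less than $\eps$.
At each point, $H(g,\cdot)$ and $H(\Psi,\cdot)$ grow at most by the factor $1+\eps$.
\item[$(c)$] Conclusion $(b)$ holds with the same $r_0,\lambda,P$ if the pair has
meanwhile undergone admissible changes of $g$ in $\{L>l-4\}$, or other applications
of this lemma to balls in $\{l\leq L\leq l+5\}$ disjoint from the $B(b_i,r_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof constants depend on the given data, but not on the balls
$B(b_i,r_i)$. By~\eqref{inc}, weakly regular orbits ending in $\{L\leq l+5\}$ have
bounded length. All their points except the last lie in a compact subset of
$\{L\leq l-4\}\setminus O$. There the first and second derivatives of $f$, and the
inverse of the first derivative, are bounded on the cells.

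Let $P$ be the set of endpoints of such orbits which have length $m\geq1$ and start
at a singular point. It is compact and lies in finitely many bi-Lipschitz images of
planar sets. Its intersection with a ball of radius $s$ can therefore be covered by
$O(\kappa^{-2})$ balls of radius $\kappa s$. Comparing volumes gives $(a)$ for
small $\kappa$.

Let $B=B(b,r)$ be one of the balls in $(b)$. We define certain inverse branches of
iterates of $f$ on $B$, briefly called \emph{branches}. The identity is a branch.
Suppose that $\psi$ is a branch and that $f(x)\in\psi(B)$ for some
$x\in\Omega\setminus O$ outside the islands. Continue the local inverse of $f$ from
$x$ along the $\psi$-images of segments in $B$. The preimage moves by $O(r)$. For
small $r_0$ its orbit thus remains weakly regular, and it meets no singular point
since $B\cap P=\emptyset$. So the local inverse extends to $\psi(B)$, and we declare
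its composition with $\psi$ to be a branch.

There are finitely many branches, and they are uniformly bi-Lipschitz.
By~\eqref{inc}, a weakly regular orbit visits $\{l\leq L\leq l+5\}$ at most once.
Hence the images of all branches of all the balls are pairwise disjoint.

Let $\varphi\neq\id$ be a branch. If $g$ is conformal on $\varphi(B)$, we leave it
unchanged there. For small $r_0$ this is the case whenever $\varphi(B)$ meets $Z^+$,
the closure of an island, or $\Omega\setminus D$. Otherwise we apply
Lemma~\ref{point} to $g$ in a ball $B(\varphi(b),r/C)\subset\varphi(B)$. This changes
neither $g(\varphi(b))$ nor the set $g(\varphi(B))$.

The sets $Z$ and $Z^+$ of the old family stay the same. Indeed, the old regular
orbits ending in its balls are untouched. If the new image of a modified set
$\varphi(B)$ met $Z$, then so would its old image, and $\varphi(B)$ would meet
$Z^+$. By backward induction, every new regular orbit ending in $B$ runs through
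images of branches. The new branches are still uniformly Lipschitz. So if the orbit
ends in $\overline B(b,\lambda r)$, then its points are within $O(\lambda r)$ of
points $\varphi(b)$. This gives (P1) for small $\lambda$.

For each branch $\varphi$, now including the identity, take a flat ball
$B'\subset\Psi^{-1}(\varphi(B))$ of radius $r/C$ about $\Psi^{-1}(\varphi(b))$. If
$B'$ meets $\Psi^{-1}(Z)$, then $B'\subset V$ for small $r_0$, and we do nothing.
Otherwise we apply Lemma~\ref{point} to $\Psi$, in stereographic charts, on all
components of $E^{-j}(B')$ for $j\geq0$. These are disjoint flat balls of radius
$4^{-j}r/C$ on which $|w|\geq4^{-j}\sqrt3/8$. The bound on $|w|\,|D^2\Psi|$ shows
that the lemma applies to all of them if $r_0$ is small, and that the new $\Psi$
again satisfies a bound of this kind. The new $\Psi$ is bi-Lipschitz with a
constant independent of the $r_i$. So (P2) holds for small $\lambda$.
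Decreasing $r_0$ gives the remaining assertions of $(b)$, including~\eqref{close}.

The changes listed in $(c)$ do not affect the weakly regular orbits ending in $B$,
nor the map $\Psi$ on the flat balls just used. This follows from~\eqref{inc} and
the disjointness of the images of branches. For the same reason, the points which
they add to $Z$ lie in none of the sets $\varphi(B)$. So the construction can be
carried out as before.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
\subsection{The inductive construction}
We shall choose numbers $\eps_j\in(0,1]$ and work with
\[
t=\min\Bigl\{t_0,\ \min_{j\geq1}\bigl(\eps_j+\dist(\cdot,\{L\geq j\})\bigr)\Bigr\},
\]
where $\eps_j=1$ as long as it has not been chosen. Then $t\leq\eps_j$ on
$\{L\geq j\}$. The choice of $\eps_j$ affects $t$ only where $L>j-\frac1{10}$. The
construction of \S~\ref{model} is local and treats the vertices in order of
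increasing $L$. So after choosing $\eps_j$ we can keep the model map unchanged on
$\{L\leq j-\frac12\}$.

The \emph{level} of a simplex is the minimum of $L$ on it. Put
\[
R_k=\{k\leq L\leq k+1\}\cap\{h\leq\tfrac13\}.
\]
We start with $\eps_1=\eps_2=\eps_3=1$, a model map $g$, the map $\Psi=\id$ and no
protected balls. At the beginning of stage $k\geq1$ the following will hold. The
numbers $\eps_1,\dots,\eps_{k+2}$ have been chosen. The pair $(g,\Psi)$ is
admissible, and $g$ is a model map on $\{L\geq k+\frac12\}$. There is a protected
family in $\{L\leq k+2\}$, and the islands in simplices of level less than $k+1$ lie
in its balls.

Stage $k$ has three steps. It uses Lemma~\ref{protect} three times, with $l=k-2$ and
$\eps\leq2^{-k}$. All changes are taken so small that the open
conditions~\eqref{close} and~\eqref{Wj} below are preserved.

\emph{Step 1: protecting islands.} Let $r_0,\kappa,\lambda,P$ be given by
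Lemma~\ref{protect} for the pair at the end of stage $k-2$. (For $k\leq2$ there is
nothing to do, since $L\geq5$.) For each negative simplex $\sigma$ with level in
$[k+1,k+2)$ we choose the center $b$ anew, so that
\[
B(b,\kappa t_\sigma^2/C)\subset\tfrac12\sigma\setminus P,
\]
where $C$ is absolute. The number $\eps_{k+1}$ was chosen at the end of stage $k-2$,
and we require that
\begin{equation}\label{eps}
\kappa\eps_{k+1}^2/C\leq r_0\quad\text{and}\quad 2\sqrt{\eps_{k+1}}<\lambda\kappa/C .
\end{equation}
The balls used in stage $k-1$ lie in other simplices or near $R_{k-1}$. So parts
$(b)$ and $(c)$ of the lemma allow us to protect the balls
$\overline B(b,\lambda\kappa t_\sigma^2/C)$. They contain the corresponding islands
since $t_\sigma\leq\eps_{k+1}$.

\emph{Step 2: corrugating.} We protect finitely many more balls and change $g$ in an
arbitrarily small neighborhood of $R_k$. For a prescribed $\delta_k>0$ we achieve
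\begin{equation}\label{star}
\begin{gathered}
H(g,x)<1+\delta_k\quad\text{for all $x\in R_k$ with $g(x)\notin W$}\\
\text{which are not interior to a protected ball.}
\end{gathered}
\end{equation}

Let $U_0$ be an open neighborhood of $\Omega\setminus D$ and of the closed islands
such that $g$ is conformal near $\overline{U_0}\cap R_k$. Let $X$ be the compact set
obtained from $R_k$ by removing $U_0$ and the interiors of the protected balls. All
changes take place near $X$, so (M1) is preserved.

The tori $\partial\Delta$ and $\rho^{-n}(\Sigma)$ are compact and real-analytic, so
each of them meets a straight line in finitely many points. Let $Y$ be a finite
union of these tori. By (M2), only finitely many corners near $X$ are mapped into
$Y$. We \emph{remove} these corners as follows. We precompose $g$ with a
diffeomorphism, $C^1$-close to the identity and supported near them, so that they
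come to lie outside the nowhere dense set $P$ of Lemma~\ref{protect}. Then we
protect small balls about them and delete the interiors of these balls from $X$.

First remove the corners over $\partial\Delta$ and apply Lemma~\ref{surface} with
$M=\partial\Delta$. By semicontinuity, $H(g,\cdot)$ is then close to $1$ on
$X\cap g^{-1}(\{|h|\leq\eta\})$ for some $\eta>0$. Choose $N$ according
to~\eqref{foam}, put $Y=\bigcup_{n=1}^N\rho^{-n}(\Sigma)$ and remove the corners
over $Y$.

By \L ojasiewicz's theorem~\cite{L}, the compact real-analytic set $Y$ has a finite
triangulation in which the tori are subcomplexes. Let $Y_i$ be its $i$-skeleton,
with $Y_{-1}=\emptyset$. For $i=0,1,2$ in turn we proceed as follows. We already know
that $H(g,\cdot)$ is close to $1$ at the points of $X$ mapped into some neighborhood
of $Y_{i-1}$. Outside a smaller neighborhood, $Y_i$ is a finite disjoint union of
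compact sets, each contained in one torus. Take disjoint closed neighborhoods of
these sets, and apply Lemma~\ref{surface} on their preimages in $X$ with the
corresponding tori. These changes have disjoint supports.

We have made four rounds of applications of Lemma~\ref{surface}. By
Remark~\ref{robust}, each round almost preserves the estimates already obtained, as
well as the conformality on $\overline{U_0}\cap R_k$. Since $\Theta(1)=1$, small
tolerances give~\eqref{star}. We also take them, and $\delta_k$, so small that after
Step~2 of stage $k+1$ the estimate~\eqref{star} still holds with $2^{-k}$ in place
of $\delta_k$.

\emph{Step 3: choosing the thickness.} Let $j=k-1$. For the present map $g$, let
$G_j$ be the set of $x\in R_j$ with $H(g,x)<1+2^{-j}$. Let $X_j$ be the compact set
obtained from $R_j$ by removing $G_j$ and the interiors of the protected balls. Then
$g(X_j)\subset W$. So there is a compact set $W_j\subset W\cap\{h\leq\frac13\}$ with
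\begin{equation}\label{Wj}
g(X_j)\subset\inte W_j .
\end{equation}
The sets $G_j$, $X_j$ and $W_j$ are not changed afterwards. For $y\in W\cap\Omega$,
the first $n\geq1$ with $\rho^n(y)\in\overline D$ is locally constant. Hence there is
$q_j>0$ such that
\begin{equation}\label{qj}
q(\rho^n(y))\geq q_j\quad\text{for } y\in W_j\cap\Omega\text{ and this } n.
\end{equation}
We choose $\eps_{k+3}<q_j/2$ so that also the condition~\eqref{eps} needed in stage
$k+2$ holds, and we update the model map on $\{L>k+\frac52\}$. The tolerance for
Step~1 of stage $k+2$ can be fixed now, since that step changes $g$ only on
$\{L\leq k-4\}$, apart from moving centers. This completes stage $k$.

\subsection{The dilatation of the iterates}
Each point is affected by the changes near $R_k$ in Step~2 for at most two
consecutive values of $k$. All later changes there come from Lemma~\ref{protect}.
So there is an absolute constant $K_2$ such that at all stages
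\begin{equation}\label{K2}
H(g,\cdot)\leq K_2\quad\text{and}\quad H(\Psi,\cdot)\leq K_2 .
\end{equation}
Moreover, once $G_j$ has been defined we always have
\begin{equation}\label{Gj}
H(g,x)\leq(1+2^{-j})\prod_{k>j}(1+2^{-k})^3\leq\exp(2^{2-j})
\quad\text{for } x\in G_j .
\end{equation}

Let $f_k$ be the map~\eqref{deff} at the end of stage $k$, and put
$U_k=(S^3\setminus\overline D)\cup\{L<k-2\}$.

\begin{lemma}\label{iter}
For almost every $x$ such that $x_i=f_k^i(x)\in U_k$ for $0\leq i<m$ we have
$H(Df_k^m(x))\leq e^4K_2^5$.
\end{lemma}
\begin{proof}
Steps starting outside $D$ are given by $\rho$ and are conformal. A maximal run of
$n$ consecutive steps starting in $O$ is given by $\Psi\circ E^n\circ\Psi^{-1}$, so
it contributes at most $K_2^2$. All islands meeting $U_k$ lie in protected balls.
By~\eqref{inc}, an orbit can enter $O$ from outside only by way of an island.

Suppose that some $x_i$ with $i<m$ lies in a protected ball, and let $x_s$ be the
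last such point. If $i\leq s$ and $x_i\notin O$, then $x_i\in Z$. If moreover $i<s$,
then $x_i$ lies in an island or in $Z^+$, so $f_k$ is conformal near $x_i$. A run in
$O$ before time $s$ ends at a point of $Z$, and is thus conformal by (P2). Hence
$f_k^s$ is conformal near $x$. The step from $x_s$ contributes at most $K_2$.

It remains to consider an orbit segment without points in protected balls. It may
begin with a run in $O$. After that it stays outside $O$, and $L$ increases by at
least $9$ at each step. So each set $G_j$ is visited at most once, and
by~\eqref{Gj} these visits together contribute at most $e^4$.

Let $y$ be the first point of the segment which lies in $D\setminus O$ but in no
$G_j$, if there is one. If $h(y)\geq\frac13$, then $f_k(y)\in\Delta$
by~\eqref{deep}. Otherwise $y\in X_j$ for some $j$, so that $g(y)\in W_j$. Then
either $f_k(y)\in\Delta$, or the orbit follows $\rho$ to a point $y'\in D$ with
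$q(y')\geq q_j$, by~\eqref{qj}. Since $L(y')\geq j+9$ we have
$2t(y')\leq2\eps_{j+4}<q_j$. If the segment continues beyond $y'$, then
$f_k(y')\in\Delta$ by~\eqref{deep}. Thus from $y$ onwards there are at most two
steps starting in $D$, and they contribute at most $K_2^2$. Multiplying these bounds
gives the assertion.
\end{proof}

\subsection{Completion of the proof}
On a compact subset of $S^3\setminus\{c\}$, all changes after some stage come from
Lemma~\ref{protect}, and their sizes are summable. So $f_k$ converges locally
uniformly to a map $f\colon S^3\setminus\{c\}\to S^3$, and $f=\rho$ outside $D$.

The open sets $U_k$ exhaust $S^3\setminus\{c\}$. Let $B$ be a ball on whose closure
$f^m$ is defined. Then $f_k^m\to f^m$ uniformly on $B$, and for large $k$
Lemma~\ref{iter} applies throughout $B$. By~\eqref{HK} the maps $f_k^m$ are then
$K$-quasiregular in $B$ with $K=e^8K_2^{10}$, and hence so is $f^m$. This proves
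$(b)$.

The arc $\{\theta_1=\theta_2=0,\ 0<h<\frac13\}$ contains points $y$ outside the
half-islands arbitrarily close to $c$. They satisfy $q(y)=h(y)\geq2t(y)$. So
$h(f(y))\to-\frac14$ as $y\to c$ through such points, by~\eqref{close}. On the other
hand, $f(y)\to\rho(c)$ as $y\to c$ in $\Delta$. This proves $(a)$.

Since $f=\rho$ in $\Delta$, the domain $\Delta$ lies in the Fatou set, and a
subsequence of the iterates converges to the identity there. The points
$\rho^{-n}(c)$, $n\geq1$, are dense in $\partial\Delta$, and $f^{n+1}$ is not defined
at $\rho^{-n}(c)$. Thus $\partial\Delta$ does not meet the Fatou set. This proves
$(c)$, and Theorem~\ref{main} follows.\qed

\begin{remark}\label{open}
Every negative simplex covers almost the whole sphere, and these simplices
accumulate at $c$. The method therefore gives neither a map of finite degree nor a
map without poles, and we do not know whether rotation domains exist in those
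classes. The restriction to dimension three is used in Step~2, where only finitely
many corners in a compact set lie over a surface.
\end{remark}

\begin{thebibliography}{99}
\bibitem{A} J.~W. Alexander, Note on Riemann spaces. Bull. Amer. Math. Soc. 26
(1920), 370--372.
\bibitem{BT} W. Bergweiler and A. Tsantaris, Hausdorff dimension in quasiregular
dynamics. Preprint, arXiv, May 2022.
\bibitem{F} A.~N. Fletcher, Schwarz--Pick and Denjoy--Wolff for uniformly
quasiregular maps. arXiv:2610.00312.
\bibitem{FM} A.~N. Fletcher and G.~J. Martin, Cantor's onion: a uniformly
quasiregular map whose Julia set is a Cantor set of spheres. arXiv:2611.08773.
\bibitem{HMM} A. Hinkkanen, G.~J. Martin and V. Mayer, Local dynamics of uniformly
quasiregular mappings. Math. Scand. 95 (2004), 80--100.
\bibitem{IM} T. Iwaniec and G.~J. Martin, Quasiregular semigroups. Ann. Acad. Sci.
Fenn. Math. 21 (1996), 241--254.
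\bibitem{K} N.~H. Kuiper, On $C^1$-isometric imbeddings I, II. Indag. Math. 17
(1955), 545--556, 683--689.
\bibitem{L} S. \L ojasiewicz, Triangulation of semi-analytic sets. Ann. Scuola Norm.
Sup. Pisa (3) 18 (1964), 449--474.
\bibitem{Mar} G.~J. Martin, Branch sets of uniformly quasiregular maps. Conform.
Geom. Dyn. 1 (1997), 24--27.
\bibitem{MP} G.~J. Martin and K. Peltonen, Examples of uniformly quasiregular
mappings with Fatou set having infinitely many components. arXiv:2606.27746.
\bibitem{MS} O. Martio and U. Srebro, On the existence of automorphic
quasimeromorphic mappings in $\R^n$. Ann. Acad. Sci. Fenn. Ser. A I Math. 3 (1977),
123--130.
\bibitem{May} V. Mayer, Uniformly quasiregular mappings of Latt\`es type. Conform.
Geom. Dyn. 1 (1997), 104--111.
\bibitem{N} J. Nash, $C^1$ isometric imbeddings. Ann. of Math. (2) 60 (1954),
383--396.
\bibitem{NS} D.~A. Nicks and D.~J. Sixsmith, Periodic domains of quasiregular maps.
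Ergodic Theory Dynam. Systems 38 (2018), 2321--2344.
\bibitem{R} S. Rickman, Quasiregular Mappings. Springer, Berlin, 1993.
\bibitem{Th} W. Thurston, The theory of foliations of codimension greater than one.
Comment. Math. Helv. 49 (1974), 214--231.
\end{thebibliography}
\end{document}
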